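# A short proof of Wang's theorem on closed geodesics on pinched Finsler spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Wang proved that a pinched Finsler sphere with finitely many prime closed geodesics has an elliptic closed geodesic with an irrational Floquet exponent. We give a short proof from Rademacher's curvature estimate, Bott's formula and standard Morse theory. A congruence replaces the mean index identity, and a dimension count replaces the appeal to Hingston's theorem. No symplectic normal forms are needed. A few more lines give a second elliptic geodesic and Wang's three closed geodesics on $S^3$.

## 1. Introduction

Let $F$ be a Finsler metric on $S^n$, $n\ge3$, with reversibility $\lambda=\max\{F(-v):F(v)=1\}$ and flag curvature $K$. Assume
$$\Big(\frac{\lambda}{\lambda+1}\Big)^2<K\le 1. \tag{1}$$
Closed geodesics are counted up to translation of the parameter. A closed geodesic $\gamma$ is *elliptic* if all eigenvalues of its linearized Poincaré map $P_\gamma$ have modulus one. It is of *elliptic-parabolic type* if $P_\gamma$ splits into planar rotations and a part with eigenvalues $\pm1$.

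**Theorem.** *Assume (1), and suppose that there are only finitely many prime closed geodesics.*

1. *There is an elliptic prime closed geodesic $c$ such that $P_c$ has an eigenvalue $e^{\pi\sqrt{-1}\mu}$ with $\mu$ irrational. Its mean index is irrational, and some iterate of $c$ is of elliptic-parabolic type.*
2. *There is a second prime closed geodesic with the same properties.*
3. *If $n$ is odd, there is a third prime closed geodesic.*

No nondegeneracy is assumed. Part 1 contains the main theorem of Wang [W1, Theorem 1.1] and his Theorem 1.4. Parts 2 and 3 contain his Theorems 1.2 and 1.5.

**Previous results.** Under stronger pinching, elliptic-parabolic geodesics were found by Ballmann, Thorbergsson and Ziller [BTZ] and by Rademacher [R4]. After [W1], Duan obtained two elliptic geodesics with irrational exponents [D1], and three closed geodesics for every $n\ge3$ [D2]. Larger lower bounds on the number of closed geodesics in higher dimensions are due to Wang [W2] and to Dong and Duan [DD].

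The proofs of ellipticity in [W1] and [D1] use four substantial tools:

- Long's normal forms and precise iteration formulas [L];
- the common index jump theorem of Long and Zhu [LZ];
- Rademacher's mean index identity [R2];
- Hingston's theorem on degenerate closed geodesics [H, Proposition 1], which they quote without proof. A detailed Riemannian treatment is given in [AM].

Wang's proof for $S^3$ also needs an analysis of six cases of normal forms.

**What is new.** The contribution of this paper is the proof, which assumes none of these four results.

- All the index theory we need follows directly from Bott's formula (Lemma 1).
- We prove the required case of Hingston's theorem, directly for Finsler metrics. The relevant cycle is the diagonal of a larger ball, so it bounds for dimension reasons (Lemma 2).
- We read one Morse relation modulo a large integer. This makes the mean index identity unnecessary and treats even and odd $n$ together (Lemma 3).

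Several ideas are borrowed. Truncating the Morse relations just above a common return of the indices is Wang's idea. Such returns come from [LZ] (see also [GG]), and a reversed return is used in [D1]. Detecting ellipticity from the jumps of Bott's function goes back to [BTZ]. The cycle in Lemma 2 is Hingston's, and moving different parts of an iterated loop separately is Bangert's device (see [BK]).

**Outline.** Put $r=n-1$. We choose an integer $d$ and an iterate of each prime geodesic, all with mean index very close to $d$. By Lemma 3, one of these iterates has local homology in degree $d+r$, the largest degree possible. By Lemma 1 it is elliptic. By Lemma 2 its mean index is strictly greater than $d$. Since the excess can be made arbitrarily small, the mean index is irrational.

## 2. Classical facts

Assume the hypotheses of the Theorem from now on. Homology has rational coefficients.

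Let $\Lambda$ be the space of $H^1$ loops in $S^n$, with energy $E(\gamma)=\int_0^1F(\dot\gamma)^2dt$. Put $\Lambda^{<\ell}=\{E<\ell^2\}$ and $\Lambda^{\le\ell}=\{E\le\ell^2\}$. A bar denotes the quotient by $S^1$. A closed geodesic $\gamma$ has length $L(\gamma)$, index $i(\gamma)$ and nullity $\nu(\gamma)=\dim\ker(P_\gamma-1)$. Write
$$i^+(\gamma)=i(\gamma)+\nu(\gamma),\qquad \Delta(\gamma)=\lim_{m\to\infty}i(\gamma^m)/m .$$
The mean index $\Delta$ satisfies $\Delta(\gamma^m)=m\Delta(\gamma)$.

**(A) Curvature** ([R3]; [R4, Theorem 1, Lemmas 1 and 2]). Every closed geodesic has $i(\gamma)\ge r$ and $\Delta(\gamma)>r$. This is our only use of (1).

**(B) Bott's formula** ([B]; [R2, Chapter 4]; summarized in [R4, §2]). Consider the index form
$$Q(\xi)=\int_0^1\big(|\nabla\xi|^2-\langle R\xi,\xi\rangle\big)\,dt$$
on complex normal vector fields along $\gamma$. For $|z|=1$, let $I(z)$ and $N(z)$ be its index and nullity on $\mathcal H_z=\{\xi:\xi(1)=z\xi(0)\}$. Then $N(z)=\dim\ker(P_\gamma-z)$, $I(\bar z)=I(z)$, and
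$$i(\gamma^m)=\sum_{z^m=1}I(z),\qquad \nu(\gamma^m)=\sum_{z^m=1}N(z).$$
For $w$ near $z$ we have $I(z)\le I(w)\le I(z)+N(z)$. Thus $I$ is a step function which changes by at most $N(z)$ across $z$, and its average over the circle is $\Delta(\gamma)$.

The properties of $I$ and $N$ hold for any symmetric $R$, with $P_\gamma$ replaced by the monodromy of $\nabla^2\xi+R\xi=0$.

**(C) Local homology** ([GM]; for Finsler metrics [R2, §§6–7] and [BL, §3]; see also [AM, §3]). For a closed geodesic $\gamma$ of length $L$, put
$$C_*(\gamma)=H_*(\Lambda^{<L}\cup\{\gamma\},\Lambda^{<L}),\qquad \bar C_*(\gamma)=H_*(\bar\Lambda^{<L}\cup\{\bar\gamma\},\bar\Lambda^{<L}).$$
A *$p$-gon* is a loop made of $p$ short geodesic edges, each traversed in time $1/p$. We identify it with its list of vertices. The $p$-gons near $\gamma$ form a manifold on which $E$ is smooth. A *slice* is a hypersurface of this manifold through $\gamma$, transverse to $S^1\cdot\gamma$. By subdividing edges, $p$ can always be replaced by a multiple.

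**(C1)** On any slice, $\gamma$ is an isolated critical point of $E$ with index $i(\gamma)$, nullity $\nu(\gamma)$ and local homology $C_*(\gamma)$. The quotient map $C_*(\gamma)\to\bar C_*(\gamma)$ is onto. These groups are finite-dimensional and vanish in degrees outside $[i(\gamma),i^+(\gamma)]$. See [BL, 3.2–3.7].

**(C2)** Call an embedded disc of dimension $i^+(\gamma)$ in a slice a *cap* if it is centred at $\gamma$ and $E<E(\gamma)$ at all its other points. If $C_{i^+(\gamma)}(\gamma)\ne0$, then $C_*(\gamma)$ is one-dimensional, every slice contains a cap, and every cap generates $C_*(\gamma)$.

To recall why, the splitting lemma gives coordinates on the slice in which $E=|u|^2+h(v)$, with $v\in V=\mathbb R^{i^+(\gamma)}$. Local homology in degree $\dim V$ occurs only if $h$ has a strict local maximum [BL, Lemma 3.10]. In that case a small ball in $V$ is a cap, and projection to $V$ identifies $C_*(\gamma)$ with $H_*(V,V\setminus0)$. The Hessian is nonpositive on the tangent space of any cap, so near $\gamma$ the cap projects diffeomorphically to $V$.

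**(C3)** Let $c$ be prime and $e\mid m$. If $\nu(c^m)=\nu(c^e)$ and $i(c^m)\equiv i(c^e)\pmod 2$, then
$$\bar C_{i(c^m)+q}(c^m)\cong\bar C_{i(c^e)+q}(c^e)\quad\text{for all }q.$$
This is the Gromoll–Meyer iteration theorem; see [BL, Theorem 3.11 with its proof, and Proposition 3.12].

**(D) Morse theory** ([R2, §6]; [R1, 2.4–2.5]). If no closed geodesic has length in $(L(\gamma),\ell\,]$, the deformation lemma shows that
$$\bar C_*(\gamma)\longrightarrow H_*(\bar\Lambda^{\le\ell},\bar\Lambda^{<L(\gamma)})$$
is injective.

Let $M_q=\sum_{c,m}\dim\bar C_q(c^m)$, summed over prime $c$ and $m\ge1$. Let $b_q=\dim H_q(\bar\Lambda,\bar\Lambda^{\le0})$. When the $M_q$ are finite, the Morse relations say that
$$M_q=b_q+\rho_q+\rho_{q-1}\quad\text{for integers }\rho_q\ge0,\quad \rho_{-1}=0. \tag{2}$$
The Betti numbers are given by
$$\sum_q b_qt^q=t^r\Big(\frac1{1-t^2}+\frac{t^s}{1-t^s}\Big),\qquad s=\operatorname{lcm}(2,r). \tag{3}$$

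**Periodicity.** Fix an even $T>0$ such that $z^T=1$ whenever $z$ is both a root of unity and an eigenvalue of $P_c$ for some prime $c$. Let $e=\gcd(m,T)$. Bott's formula gives $\nu(c^m)=\nu(c^e)$. It also gives $i(c^m)\equiv i(c^e)\pmod2$, because $m\equiv e\pmod 2$ and nonreal roots of unity come in conjugate pairs. So (C3) yields:

**(P)** The nullity of $c^m$, the parity of its index, and the groups $\bar C_{i(c^m)+q}(c^m)$ depend on $m$ only through $\gcd(m,T)$.

## 3. Consequences of Bott's formula

Let $\mathcal H_0$ be the space of normal fields along $\gamma$ that vanish at both ends. Let $i_0^+(\gamma)$ be the largest dimension of a subspace of $\mathcal H_0$ on which $Q\le0$.

**Lemma 1.** *Let $\gamma$ be a closed geodesic and $\Delta=\Delta(\gamma)$.*

*(a) We have $i_0^+(\gamma)\le\Delta$ and $\Delta-r\le i(\gamma)\le i^+(\gamma)\le\Delta+r$.*

*(b) If $i^+(\gamma)>\Delta+r-1$, then $\gamma$ is elliptic, and indeed of elliptic-parabolic type.*

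*(c) Let $k$ run through a sequence of positive integers such that $z^k\to1$ for every eigenvalue $z$ of $P_\gamma$ with $|z|=1$. Then $i(\gamma^{k+1})-k\Delta\to i(\gamma)$.*

*Proof.* (a) The number $J(z)=I(z)+N(z)$ is the largest dimension of a subspace of $\mathcal H_z$ on which $Q\le0$. Since $\mathcal H_0$ has codimension $r$ in every $\mathcal H_z$,
$$i_0^+(\gamma)\le J(z)\le i_0^+(\gamma)+r .$$
For the same reason, any two values of $I$ differ by at most $r$. Both $I$ and $J$ have average $\Delta$, while $I(1)=i(\gamma)$ and $J(1)=i^+(\gamma)$. This gives (a).

(b) The average of $I$ is less than $J(1)-r+1$. So there is a point $w$ on the open upper half circle, not an eigenvalue, with $I(w)\le J(1)-r$. Choose $u$ between $1$ and $w$ such that the arc $(1,u]$ contains no eigenvalue. By (B), the geometric multiplicities of the eigenvalues on the arc $(u,w)$ and on its conjugate add up to at least $2(I(u)-I(w))$.

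Now replace $R$ by $R+\varepsilon$, which lowers the spectrum of the Jacobi operator by $\varepsilon$. For small $\varepsilon>0$, the new form is nondegenerate on $\mathcal H_1$ and $\mathcal H_u$, with indices $J(1)$ and $I(u)$. Its monodromy therefore has at least $2(J(1)-I(u))$ eigenvalues, counted with multiplicity, on the arc $(1,u)$ and its conjugate. Letting $\varepsilon\to0$, we see that $1$ has algebraic multiplicity at least $2(J(1)-I(u))$ for $P_\gamma$.

The two counts total at least $2r$, which is the size of $P_\gamma$. So all eigenvalues lie on the unit circle, and those other than $1$ are semisimple. Hence $P_\gamma$ splits into planar rotations and a unipotent part.

(c) The function $t\mapsto I(e^{2\pi\sqrt{-1}t})$ on $[0,1)$ is a linear combination of indicator functions of the sets $[0,1)$, $\{0\}$, $[0,\theta)$ and $[0,\theta]$, where $0<\theta<1$ and $e^{2\pi\sqrt{-1}\theta}$ is an eigenvalue. Each of these sets contains $0$. By Bott's formula, it suffices to show for each such set $S$, of length $|S|$, that
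$$\#\Big(S\cap\tfrac1{k+1}\mathbb Z\Big)-k|S|\longrightarrow1 .$$
This is clear for the first two sets. For the others, write $k\theta=a+o(1)$ with $a\in\mathbb Z$. Eventually $a<(k+1)\theta<a+1$, so the number of points is $a+1$. ∎

## 4. The extreme degree is not attained

By (C1) and Lemma 1(a), $\bar C_q(\gamma)\ne0$ implies $q\le\Delta(\gamma)+r$. Finiteness of the set of prime geodesics makes this inequality strict.

**Lemma 2.** *Let $\gamma=c^k$ with $c$ prime and $T\mid k$. If $\bar C_q(\gamma)\ne0$, then $q<\Delta(\gamma)+r$.*

*Proof.* Suppose not, and write $\Delta=\Delta(\gamma)$ and $L=L(\gamma)$. Then $q=i^+(\gamma)=\Delta+r$, so $\Delta$ is a positive integer. We shall prove:

(∗) For every $\varepsilon>0$ and all sufficiently large $m$, some closed geodesic has length in $(2mL,\,2mL+\varepsilon]$.

This contradicts finiteness. Indeed, fix a prime geodesic $c'$ and a small $\varepsilon$, and consider the set of $m$ for which this interval contains a multiple of $L(c')$. If $L/L(c')$ is rational, the set is empty. Otherwise it has density $\varepsilon/L(c')$, by equidistribution. For small $\varepsilon$, finitely many such sets cannot contain all large integers.

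*Step 1: coordinates on a cap.* Let $\Sigma\subset S^n$ be a small hypersurface through $\gamma(0)$, transverse to $\dot\gamma(0)$. The $p$-gons with first vertex in $\Sigma$ form a slice. By (C1) and (C2), it contains a cap $W$, of dimension $\Delta+r$.

Consider the map $W\to\Sigma$ that takes the first vertex. The kernel of its differential at $\gamma$ is a space of fields vanishing at both ends, on which the Hessian of $E$ is nonpositive. The tangential components of such fields contribute a positive definite summand to the Hessian. So the kernel has dimension at most $i_0^+(\gamma)\le\Delta$. Since $\dim\Sigma=r$, the map is a submersion at $\gamma$.

We can therefore parametrize a neighbourhood of $\gamma$ in $W$ by $p$-gons
$$v(x,y),\qquad (x,y)\in X\times Y,\qquad v(0,0)=\gamma,$$
such that $v(x,y)$ has first vertex $x$. Here $X\subset\Sigma\cong\mathbb R^r$ and $Y\subset\mathbb R^\Delta$ are small closed balls about $0$.

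For any polygon, let $A$ be the sum of the squared lengths of its edges. Its energy is $A$ times the number of edges. Put $a=A(\gamma)=L^2/p$. Then
$$A(v(x,y))=a-f(x,y),\qquad\text{where } f>0\text{ except at }(0,0).$$

*Step 2: two base points.* On the ball $B=X\times X\times Y^{2m}$, let $\Phi(x,x',y_1,\dots,y_{2m})$ be the $2mp$-gon obtained by joining the vertex lists of
$$v(x,y_1),\dots,v(x,y_m),\ v(x',y_{m+1}),\dots,v(x',y_{2m}).$$
Its edges are the edges of these $2m$ polygons, with two exceptions. In one the endpoint has moved from $x$ to $x'$, and in the other from $x'$ to $x$. Hence
$$A\circ\Phi\le 2ma-\sum_{l\le m}f(x,y_l)-\sum_{l>m}f(x',y_l)+\eta, \tag{4}$$
where $\eta=\mathrm{const}\cdot\operatorname{diam}X$ does not depend on $m$.

Keeping $Y$ fixed, shrink $X$ until
$$\eta<\min_{X\times\partial Y}f\qquad\text{and}\qquad p\eta\le2L\varepsilon .$$
Then take any $m$ so large that $m\cdot\min_{\partial X\times Y}f>\eta$.

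At a point of $\partial B$, either some $y_l$ lies in $\partial Y$, or $x$ or $x'$ lies in $\partial X$. In both cases (4) gives $A\circ\Phi<2ma$, that is, $E\circ\Phi<(2mL)^2$. On all of $B$ it gives
$$E\circ\Phi\le2mp(2ma+\eta)\le(2mL+\varepsilon)^2.$$
So $\Phi$ is a continuous map of pairs
$$\Phi:(B,\partial B)\longrightarrow(\Lambda^{\le2mL+\varepsilon},\Lambda^{<2mL}). \tag{5}$$

*Step 3: the diagonal.* The restriction of $\Phi$ to $\{x=x'\}$ embeds a disc $W_m$ of dimension $j=r+2m\Delta$. This disc lies in the slice at $\gamma^{2m}$ defined by $\Sigma$. On it,
$$A=2ma-\sum_l f(x,y_l),$$
so $E$ has a strict maximum at $\gamma^{2m}$. Thus $i^+(\gamma^{2m})\ge j$. Equality holds by Lemma 1(a), so $W_m$ is a cap.

By (P), $\bar C_j(\gamma^{2m})\cong\bar C_q(\gamma)\ne0$. By (C1) and (C2), this group is generated by $[W_m]$.

On the other hand, (5) shows that the image of $[W_m]$ in $H_j(\bar\Lambda^{\le2mL+\varepsilon},\bar\Lambda^{<2mL})$ comes from $H_j(B,\partial B)$. This last group is zero, because $B$ is a ball of dimension $j+r>j$. The injectivity statement in (D) now gives (∗). ∎

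## 5. Counting modulo a large integer

The numbers $M_q$ are bounded. Indeed, $\dim\bar C_*(c^m)$ is bounded by (P), and $c^m$ contributes to $M_q$ only if $|m\Delta(c)-q|\le r$. Fix an integer
$$D>1+\sup_qM_q,\qquad\text{and put }G=2rTD.$$

Consider tuples $(d,(k_c))$ of positive multiples of $G$, with one entry $k_c$ for each prime geodesic $c$. A sequence of such tuples is a *return sequence* if $d\to\infty$ and
$$k_c\Delta(c)-d\to0,\qquad z^{k_c}\to1 \tag{6}$$
for every $c$ and every eigenvalue $z$ of $P_c$ with $|z|=1$.

Return sequences exist by compactness. For $d=G,2G,\dots$, put $k_c=G\lceil d/(G\Delta(c))\rceil$. The finitely many quantities $k_c\Delta(c)-d$ and $z^{k_c}$ are bounded. Choose a rapidly increasing subsequence along which they all converge, and take the differences of consecutive tuples.

Every sufficiently late term of a return sequence satisfies
$$\begin{aligned}
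i^+(c^m)&<d &&\text{for } m<k_c,\\
i^+(c^m)&\le d+r &&\text{for } m=k_c,\\
i(c^m)&\ge d+r &&\text{for } m>k_c.
\end{aligned} \tag{7}$$
For $m=k_c+1$, Lemma 1(c) and (A) give $i(c^m)=d+i(c)\ge d+r$. All other cases follow from (6), the inequality $\Delta(c)>r$, and the bounds
$$m\Delta(c)-r\le i(c^m)\le i^+(c^m)\le m\Delta(c)+r.$$

**Lemma 3.** *For every term of a return sequence that satisfies (7), there is a prime geodesic $c$ with $\bar C_{d+r}(c^{k_c})\ne0$.*

*Proof.* Suppose not. By (7), the iterates $c^m$ with $m\le k_c$ then have all their local homology in degrees below $d+r$. The other iterates have none in those degrees. Writing $\chi(c^m)=\sum_q(-1)^q\dim\bar C_q(c^m)$, we obtain
$$\sum_{q<d+r}(-1)^qM_q=\sum_c\sum_{m=1}^{k_c}\chi(c^m)\equiv0\pmod D .$$
The congruence holds because $\chi(c^m)$ is $T$-periodic in $m$ by (P), and $TD$ divides $k_c$.

Now $d$ is even, and $b_q=0$ unless $q\equiv r\pmod2$. So (2) and (3) give
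$$(-1)^r\sum_{q<d+r}(-1)^qM_q=\sum_{q<d+r}b_q-\rho_{d+r-1}=\frac d2+\frac ds-1-\rho_{d+r-1}.$$
Both $d/2$ and $d/s$ are multiples of $D$. Hence $D$ divides $1+\rho_{d+r-1}$. This is impossible, since
$$1\le1+\rho_{d+r-1}\le1+M_{d+r-1}<D. \qquad ∎$$

## 6. Proof of the Theorem

**Part 1.** Take any return sequence. By Lemma 3 we may pass to a subsequence and find one prime geodesic $c$ such that every term satisfies (7) and
$$\bar C_{d+r}(c^{k_c})\ne0,\qquad |k_c\Delta(c)-d|<1 .$$
Then $i^+(c^{k_c})=d+r>\Delta(c^{k_c})+r-1$. By Lemma 1(b), $c^{k_c}$ is of elliptic-parabolic type. Its Poincaré map is $P_c^{k_c}$, so $c$ is elliptic.

Lemma 2 gives
$$k_c\Delta(c)-d>0. \tag{8}$$
These positive numbers tend to zero, so $\Delta(c)$ is irrational. By (B), $\Delta(c)$ is the average of an integer-valued step function on the circle that jumps only at eigenvalues of $P_c$. The jump points cannot all be roots of unity, or the average would be rational. So $P_c$ has an eigenvalue $e^{\pi\sqrt{-1}\mu}$ with $\mu$ irrational.

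**Part 2.** Pass to a rapidly increasing subsequence along which the numbers (8) strictly decrease. The differences of consecutive tuples form a new return sequence, on which $k_c\Delta(c)-d<0$. Applying the argument of Part 1 to it gives a prime geodesic $c'$ with the stated properties, and with $k_{c'}\Delta(c')-d>0$ along a subsequence. Hence $c'\ne c$.

**Part 3.** Let $n$ be odd, and take a term $(d,(k_c))$ of the subsequence used in Part 1. Then $s=r$, and (2) and (3) give $M_d\ge b_d=2$.

Suppose that $c$ and $c'$ are the only prime geodesics. By (7), only $c^{k_c}$ and $(c')^{k_{c'}}$ can contribute to $M_d$. Each of $c$ and $c'$ has an iterate, of order divisible by $T$, with local homology in degree $i^+$. By (C2) and (P), both $\bar C_*(c^{k_c})$ and $\bar C_*((c')^{k_{c'}})$ are therefore one-dimensional. The first lies in degree $d+r$. So $M_d\le1$, a contradiction. ∎
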